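# Real addition with self-similar Cantor sets: decidability and Pisot numbers

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine exactly when an expansion of $(\mathbb R,<,+)$ by finitely many self-similar Cantor sets has a decidable theory, with no separation assumption. After normalization, this happens if and only if all contraction ratios are, up to sign, powers of one Pisot number $\beta$ and all translations lie in $\mathbb Q(\beta)$. In that case we identify the definable sets. We also answer the open question of Balderrama and Hieronymi: every $r$-regular Cantor set defines the base-$r$ digit predicate.

## 1. Introduction

"Definable" allows parameters, and $\mathcal R=\mathcal R'$ means that two structures on $\mathbb R$ define the same sets. An expansion of $(\mathbb R,<,+)$ is **wild** if it defines every compact subset of every $\mathbb R^n$. A wild structure interprets $(\mathbb N,+,\cdot)$. A *Cantor set* is a nonempty compact subset of $\mathbb R$ with neither interior nor isolated points. A *Pisot number* is a real algebraic integer $\beta>1$ whose other conjugates have modulus less than $1$.

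### Known results

Let $\mathcal S_r=(\mathbb R,<,+,W_r)$, where $W_r(x,u,k)$ says that $x\in[0,1]$, $u\in r^{-\mathbb N}$, and some base-$r$ expansion of $x$ has digit $k$ in position $u$. A *missing-digit set* in base $r$ consists of the points of $[0,1]$ having an expansion that avoids a fixed nonempty subset of $\{1,\dots,r-2\}$. Balderrama and Hieronymi [BH] proved:

- **(A)** $(\mathbb R,<,+,C)=\mathcal S_r$ for every missing-digit set $C$ in base $r$.
- **(B)** Two missing-digit sets in multiplicatively independent bases give a wild expansion.
- **(C)** $(\mathbb R,<,+,W_r,W_s)$ is wild for multiplicatively independent integers $r,s$.

They asked whether (A) holds for every Cantor set definable without parameters in $\mathcal S_r$. Such sets are *$r$-regular*: their base-$r$ expansions are recognized by a Büchi automaton [BRW].

Bell and Block Gorman [BB] showed that countable closed $r$-regular subsets of $[0,1]$ are definable in some $(\mathbb R,<,+,r^{-\ell\mathbb N})$. They also showed that closed $r$-regular sets of Hausdorff dimension strictly between $0$ and $1$ define a Cantor set. Over $(\mathbb N,+)$, analogues of (A) and (B) for general automatic sets are due to Bell, Block Gorman and Schulz [BBS] and to Hieronymi and Schulz [HS].

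Arithmetic in a Pisot base is handled by automata [Fr, CLR], and a Cobham theorem for two such bases appears in [HMS]. In non-Pisot bases, normalization of expansions is in general not finite-state [BF], but this alone does not imply undecidability. I know of no earlier classification for self-similar sets and no earlier answer to the question of [BH].

### New results

For real $\beta>1$ and $c>0$, let $\mathcal M(\beta,c)$ have the sorts $(\mathbb R,<,+)$, $(\mathbb N,<)$ and $\mathcal P(\mathbb N)$, together with membership and the map
$$\operatorname{ev}(A)=c\sum_{n\in A}\beta^{-n}.$$
Let $\mathcal S(\beta,c)$ be the structure it induces on $\mathbb R$, and put $\mathcal S(\beta)=\mathcal S(\beta,1)$. For an integer $r\ge2$, $\mathcal S(r)$ is another presentation of $\mathcal S_r$.

An *IFS* is a finite set $\Phi$ of maps $f_i(x)=\lambda_ix+b_i$ with $0<|\lambda_i|<1$. Its attractor is the nonempty compact set $K=\bigcup_i f_i(K)$. For a word $w$, write $f_w$ for the corresponding composition and $\lambda_w$ for its slope.

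We call $\Phi$ *commensurable* if all $|\lambda_i|$ are integer powers of one number. It has the *weak separation property* (WSP) if the identity is not in the closure of $\{f_v^{-1}f_w\}\setminus\{\mathrm{id}\}$. The open set condition implies the WSP [Ze].

**Theorem 1.** *Let $\Phi_1,\dots,\Phi_k$ ($k\ge1$) be IFSs whose attractors $K_j$ are Cantor sets with $\min K_j=0$. For $\mathcal R=(\mathbb R,<,+,K_1,\dots,K_k)$, the following are equivalent.*

1. *There are a Pisot number $\beta$ and $c>0$ such that every map in every $\Phi_j$ has the form $\pm\beta^{-n}x+b$ with $n\ge 1$ and $b\in c\,\mathbb Q(\beta)$.*
2. *$\mathcal R=\mathcal S(\beta,c)$ for some Pisot number $\beta$ and some $c>0$.*
3. *The theory of $\mathcal R$ is decidable.*
4. *$\mathcal R$ does not interpret $(\mathbb N,+,\cdot)$.*

*Any pair $(\beta,c)$ as in (1) works in (2). If each $\Phi_j$ either has the WSP or is commensurable, these conditions are also equivalent to:*

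5. *$\mathcal R$ is not wild.*

The normalization $\min K_j=0$ does not change the definable sets. It excludes undecidability caused merely by a noncomputable translation.

Theorem 1 contains (A) and (B). Here are three further cases.

- Let $C_\lambda$ be the attractor of $\{\lambda x,\ \lambda x+1-\lambda\}$, with $0<\lambda<1/2$. Then $(\mathbb R,<,+,C_\lambda)$ is decidable if $1/\lambda$ is Pisot, and wild otherwise. So repeatedly removing middle *fifths* gives a single set that defines every compact set. The dividing line is the same as in the Salem–Zygmund theorem on sets of uniqueness.
- The attractor of $\{x/2,\ (x+2)/3\}$ gives a wild expansion.
- For $0<t<3$, the attractor of $\{x/4,\ (x+t)/4,\ (x+3)/4\}$ gives a decidable expansion if $t$ is rational, and a wild one otherwise. Overlaps are allowed.

The next theorem answers the question of [BH] affirmatively.

**Theorem 2.** *If $C\subseteq\mathbb R$ is compact and $r$-regular with uncountable boundary, then $(\mathbb R,<,+,C)=\mathcal S_r$. Two such sets in multiplicatively independent bases give a wild expansion.*

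We also extend (C) to all real bases.

**Theorem 3.** *If a non-wild structure defines $\mathcal S(\beta,c)$ and $\mathcal S(\gamma,d)$, then $\beta,\gamma$ are multiplicatively dependent Pisot numbers and $d/c\in\mathbb Q(\beta)$. Conversely, these conditions imply that $\mathcal S(\beta,c)=\mathcal S(\gamma,d)$ and that this structure is not wild.*

One point remains open. For an IFS that is neither commensurable nor weakly separated, we prove that arithmetic is interpreted, but we do not prove wildness.

### Quoted results

Besides Büchi's theorems on monadic second-order (MSO) logic [Bü] and basic algebraic number theory, we use the following facts. Let $Y_m(\beta)$ be the set of values at $\beta$ of polynomials with coefficients in $\Sigma_m=\{-m,\dots,m\}$.

**Fact A** (Akiyama–Komornik [AK, Theorem 1.1]). *$Y_m(\beta)$ has no accumulation point in $\mathbb R$ if and only if $\beta$ is Pisot or $\beta\ge m+1$.*

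**Fact B** (Fraser–Henderson–Olson–Robinson [FHOR, Theorem 1.3]). *If an IFS on $\mathbb R$ fails the WSP and its attractor is not a point, then the attractor has Assouad dimension $1$.*

A set is *porous* if, for some $\eta>0$, every bounded interval $I$ has a subinterval of length $\eta|I|$ missing the set. For large $N$, such a set misses one of the $N$ equal parts of any interval. Its Assouad dimension is therefore at most $\log(N-1)/\log N<1$.

**Fact C.** *A structure that interprets $(\mathbb N,+,\cdot)$ with parameters has an undecidable theory.*

Indeed, let the parameters range over all values that give a model of Robinson arithmetic. If the theory were decidable, the sentences true in all these models would form a decidable consistent extension of Robinson arithmetic, which is impossible.

## 2. Numeration structures

If $\beta^k>2$, the maps $n\mapsto c\beta^{-n}$ and $A\mapsto(\operatorname{ev}(A\cap(j+k\mathbb N)))_{j<k}$ are injective. So $\mathcal S(\beta,c)$ defines copies of the two extra sorts. In any structure defining $\mathcal S(\beta,c)$ we may therefore quantify over natural numbers, subsets of $\mathbb N$, and words over a finite alphabet, coded as tuples of sets.

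Rescaling $\mathbb R$ usually lets us take $c=1$. For a finite or infinite word $a$ over $\Sigma_m$, put $\pi(a)=\sum_{n\ge0} a_n\beta^{-n}$. This map is definable in $\mathcal M(\beta,1)$. If $m\ge\beta$, then
$$\pi(\Sigma_m^{\mathbb N})=J_m:=\Big[-\frac{m\beta}{\beta-1},\ \frac{m\beta}{\beta-1}\Big],$$
because $J_m=\bigcup_{a\in\Sigma_m}(a+\beta^{-1}J_m)$.

**Lemma 2.1.**

(a) *For $q\in\mathbb Q(\beta)$ and $M\in\mathbb N$, multiplication by $q$ on $[-Mc,Mc]$ is definable without parameters in $\mathcal M(\beta,c)$. Hence $\mathcal S(\beta,qc)=\mathcal S(\beta,c)$ if $q>0$.*

(b) *If $\beta$ is Pisot and $k\ge1$, then $\mathbb Q(\beta^k)=\mathbb Q(\beta)$ and $\mathcal S(\beta^k,c)=\mathcal S(\beta,c)$.*

(c) *If $\beta$ is Pisot, the theory of $\mathcal M(\beta,c)$ is decidable.*

*Proof.* Take $c=1$.

(a) The numbers $q$ with the stated property for all $M$ form a field. This field contains $\beta^{-1}$, since $\pi(0a)=\beta^{-1}\pi(a)$.

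(b) Every non-identity embedding $\sigma$ of $\mathbb Q(\beta)$ has $|\sigma(\beta^k)|<1$, so it moves $\beta^k$. Thus the fields agree. Restricting to $k\mathbb N$ defines $\mathcal M(\beta^k,1)$ in $\mathcal M(\beta,1)$. The converse follows from (a) and
$$\sum_{n\in A}\beta^{-n}=\sum_{j<k}\beta^{-j}\sum_{kn+j\in A}\beta^{-kn}.$$

(c) This is the standard argument; compare [Fr, CLR]. Represent reals as $\sum_{n\in\mathbb Z}a_n\beta^{-n}$, with digits in a fixed $\Sigma_m$, $m\ge\beta$, and $a_n=0$ for all sufficiently negative $n$. To interpret $\mathcal M(\beta,1)$ in the decidable MSO theory of $(\mathbb Z,<,0)$, it suffices to define the sign of such a sum for digits in any given $\Sigma_M$.

The numbers $s_n=\sum_{i\le n}a_i\beta^{n-i}$ lie in $Y_M(\beta)$ and satisfy $s_{n+1}=\beta s_n+a_{n+1}$. Put $R=M/(\beta-1)$. The sum is zero if all $s_n$ lie in $[-R,R]$. Otherwise it has the sign of the first $s_n$ outside this interval. By Fact A, $Y_M(\beta)\cap[-R,R]$ is finite, so a finite automaton can follow this computation. ∎

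## 3. Coding finite relations

Say that a structure *codes finite relations* on a definable set $B$ if some definable family of subsets of $B^3$ contains every finite subset of $B^3$.

**Lemma 3.1.** *If a structure codes finite relations on a definable ordered set $B$ of order type $\omega$, then it defines addition and multiplication on $B\cong\mathbb N$. If it defines $\mathcal S(\beta)$ and $B$ is the sort $\mathbb N$, then it is wild.*

*Proof.* We have $i+j=k$ exactly when $(i,j,k)$ belongs to a member $E$ of the family with the following property: each $(x,y,z)\in E$ either equals $(x,0,x)$ or satisfies $(x,y-1,z-1)\in E$. Multiplication is defined from its recursion in the same way.

In the second case, a pairing function and set parameters make every subset of every $\mathbb N^k$ definable. Fix an integer $m\ge\beta$, and let $e(n)$ be the value under $\pi$ of the base-$(m+1)$ digits of $n$, least significant first. Then $e$ is definable and the closure of its range contains $[0,1]$.

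Every open subset of $(0,1)^k$ is a union of boxes with endpoints in this range, indexed by a subset of $\mathbb N^{2k}$. So it is definable. Complements, translations and integer dilations give all compact sets. ∎

The next lemma adapts an idea of Hieronymi and Tychonievich [HT].

**Lemma 3.2.** *Suppose $\mathcal R$ defines $\mathcal S(\beta)$ and a bounded sequence $(x_n)_{n\in\mathbb N}$ with $x_i-x_j\notin\mathbb Q(\beta)$ for $i\ne j$. Then $\mathcal R$ is wild.*

*Proof.* Choose $m\ge\beta$ with all $x_n\in J_m$. Let $a^{(n)}$ be the lexicographically largest word in $\Sigma_m^{\mathbb N}$ of value $x_n$. Any two of these words differ in infinitely many positions.

Given $N$, we can therefore choose arbitrarily many consecutive finite intervals, on each of which $a^{(0)},\dots,a^{(N)}$ are pairwise different. On each interval, three words $w_1,w_2,w_3$ can specify any triple $(i_1,i_2,i_3)\in[0,N]^3$, by letting $w_k$ agree there with $a^{(i_k)}$. With $N$, the set of cut points and the three words as parameters, this codes finite relations on $\mathbb N$. Apply Lemma 3.1. ∎

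The use of orbits in the next lemma goes back to Elgot and Rabin, Thomas, and Villemaire [ER, Th, Vi].

**Lemma 3.3.** *Suppose $\mathcal R$ defines $\mathcal S(\beta)$ and a strictly increasing $g:\mathbb N\to\mathbb N$ with $g(n)>n$. Put $I_n=[n,g(n))\cap\mathbb N$, and let $\Sigma$ be a finite alphabet. Let $\Theta(n,i,\mathcal U)$ be a formula with an extra predicate $\mathcal U$ for a set of words $I_n\to\Sigma$.*

*Assume that whenever $i\le n$, some $\mathcal U\subseteq\Sigma^{I_n}$ makes $i$ the unique solution of $\Theta(n,\cdot,\mathcal U)$. Then $\mathcal R$ is wild.*

*Proof.* Forward orbits of $g$ are definable by quantifying over $g$-closed sets. Fix $n$. The intervals $I_{g^k(n)}$, $k\ge0$, are disjoint. The map $g^k$ sends $I_n$ injectively into $I_{g^k(n)}$. For $p\in I_n$, the point $g^k(p)$ is the only point of the orbit of $p$ in that interval.

For $w\in\Sigma^{\mathbb N}$ and $t=g^k(n)$, the word $w[t]=(w\circ g^k)|_{I_n}$ is therefore definable uniformly from $n,w,t$. By choosing $w$, we can prescribe all the words $w[t]$ independently.

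Take as further parameters three subsets $Z_1,Z_2,Z_3$ of the orbit of $n$ and a finite set of cut points. Consecutive cut points $s<s'$ determine three sets
$$\mathcal U_j=\{w[t]:t\in Z_j,\ s\le t<s'\},\qquad j=1,2,3.$$
Every finite list of triples of subsets of $\Sigma^{I_n}$ arises in this way. Decoding with $\Theta$ gives every subset of $\{0,\dots,n\}^3$, uniformly in $n$. Apply Lemma 3.1. ∎

## 4. Scale-invariant closed sets

For $u\in\Sigma_m^*$ put $\psi_u(x)=\beta^{|u|}(x-\pi(u))$. The next proposition shows that a scale-invariant closed set is finite-state unless the structure is wild. It stores information in Myhill–Nerode classes, an idea used for undecidability results in formal language theory; see [BKSZ].

**Proposition 4.1.** *Let $\mathcal R$ be non-wild and define $\mathcal S(\beta)$. Let $X\subseteq\mathbb R$ be closed with $\beta X=X$, and suppose its intersection with some neighbourhood of $0$ is definable. Then for each integer $m\ge\beta$ there are only finitely many sets*
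$$X_u=\psi_u(X)\cap J_m,\qquad u\in\Sigma_m^*.$$

*Proof.* By Lemma 2.1(a), $X\cap J_m$ is definable. So is the closed set of words $L=\{a\in\Sigma_m^{\mathbb N}:\pi(a)\in X\}$. Put
$$L_u=\{w:uw\in L\}=\pi^{-1}(X_u),\qquad Q_n=\{L_u:|u|=n\},\qquad Q_{-1}=\emptyset .$$
Scale invariance gives $L_{0u}=L_u$, so $Q_n\subseteq Q_{n+1}$. Moreover, $Q_{n+1}$ is obtained from $Q_n$ by taking residuals by one letter. If $Q_n=Q_{n+1}$ for some $n$, the chain is stationary and we are done.

Suppose instead that every inclusion is strict. A closed set of words is determined by its finite prefixes. Let $h(n)\ge1$ be least such that distinct members of the finite set $Q_n$ have distinct sets of prefixes of length $h(n)$. Since $Q_n\subseteq Q_{n+1}$, the function $h$ is nondecreasing. Hence $g(n)=n+h(n)$ is strictly increasing.

We check that $g$ is definable. For $|u|=n<k$, let $E(u,k)$ be the set of restrictions to $[n,k)$ of words in $L$ that begin with $u$. Then $g(n)$ is the least $k>n$ such that, for all $u,v$ of length $n$,
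$$E(u,k)=E(v,k)\ \Longrightarrow\ L_u=L_v .$$
Both equalities compare words only in equal positions, so both are definable.

Let $\Theta(n,i,\mathcal U)$ say that $i$ is the largest number $\le n$ such that some word $u$ of length $n$ beginning with $i$ zeros has $E(u,g(n))=\mathcal U$.

As $u$ ranges over the words of length $n$ beginning with $i$ zeros, $L_u$ ranges over $Q_{n-i}$. Given $i\le n$, choose such a word with $L_u\in Q_{n-i}\setminus Q_{n-i-1}$, and put $\mathcal U=E(u,g(n))$. This set determines $L_u$ within $Q_n$, so $i$ is the unique solution of $\Theta(n,\cdot,\mathcal U)$. By Lemma 3.3, $\mathcal R$ is wild, a contradiction. ∎

**Corollary 4.2.** *If $\beta$ is not Pisot, then $\mathcal S(\beta)$ is wild.*

*Proof.* Suppose $\mathcal S(\beta)$ is not wild, and take $X=\{0\}$. The numbers $\psi_u(0)$ range over $\beta Y_m(\beta)$. By Proposition 4.1, $0$ is isolated in $Y_m(\beta)$ for every $m\ge\beta$. Since $Y_m(\beta)-Y_m(\beta)\subseteq Y_{2m}(\beta)$, the set $Y_m(\beta)$ has no accumulation point. By Fact A, $\beta$ is Pisot. ∎

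A *gap* of a closed set is a bounded component of its complement.

**Corollary 4.3.** *In Proposition 4.1, suppose also that $X$ is nowhere dense. Then $X$ is porous, the endpoints of its gaps lie in $\mathbb Q(\beta)$, and the lengths of its gaps lie in finitely many cosets of $\beta^{\mathbb Z}$.*

*Proof.* Fix $m\ge2\beta$. We have $\psi_{ua}(x)=\beta(\psi_u(x)-a)$. By induction, for every $x\in[-1,1]$ and every $n$ there is a word $u$ of length $n$ with $|\psi_u(x)|\le\beta$. Then $\psi_u$ maps $[x-\beta^{-n},x+\beta^{-n}]$ into $J_m$. By scale invariance, we need only consider intervals and gaps of length at most $1$ inside $[-1,1]$.

The union of the finitely many sets $X_u$ is compact and nowhere dense. So for some $\eta>0$, every unit interval in $J_m$ has a subinterval of length $\eta$ missing this union. Thus $[x,x+\beta^{-n}]$ has a subinterval of length $\eta\beta^{-n}$ missing $X$. This proves porosity.

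Let $(a,b)$ be a gap, and choose words $u_n$ of length $n$ as above for $x=a$. If $\beta^{-n-1}<b-a\le\beta^{-n}$, then $\beta^n(b-a)$ exceeds $1/\beta$ and is the length of a gap of $X_{u_n}$. There are only finitely many such lengths.

For large $n$, we have $\psi_{u_n}(b)>\max J_m$, so $\psi_{u_n}(a)=\max X_{u_n}$. Hence $\psi_{u_n}(a)=\psi_{u_{n'}}(a)$ for some $n\ne n'$. Solving this linear equation gives $a\in\mathbb Q(\beta)$. The argument for $b$ is symmetric. ∎

## 5. Proof of Theorem 3

The converse statement follows from Lemma 2.1 and Fact C. For the direct statement, let $\mathcal R$ be the non-wild structure and rescale so that $c=1$. By Corollary 4.2, $\beta$ and $\gamma$ are Pisot. Put $F=\mathbb Q(\beta)$.

**Step 1: the fields and the scales.** The sequence $\gamma\beta^{-n}$ is definable by Lemma 2.1(a). Lemma 3.2 gives $\gamma\in F$. By symmetry, $\mathbb Q(\gamma)=F$.

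By Lemma 2.1 we may replace $\beta$ by a power and $d$ by a rational multiple. So assume $\beta\ge\gamma$ and $d\ge1$. Let $m(n)$ be least with $d\gamma^{-m(n)}\le\beta^{-n}$. The sequence $d\gamma^{-m(n)}$ is definable and injective, so Lemma 3.2 gives $d\in F$. We may now take $d=1$.

**Step 2: a definable function of linear growth.** Suppose that $\beta$ and $\gamma$ are multiplicatively independent. Implied constants below do not depend on $n$. Note that $\gamma^{m(n)}\asymp\beta^n$.

Normalize the absolute values of $F$ so that the product formula holds. Let $S$ consist of the archimedean places other than the given real one, together with the finite places where $\beta$ or $\gamma$ is not a unit. For $v\in S$ write
$$|\beta|_v=\beta^{-a_v},\qquad |\gamma|_v=\gamma^{-b_v}.$$
Then $a_v,b_v\ge0$, both are positive at archimedean places, and $\sum a_v=\sum b_v=1$.

If $a_v=b_v$ for all $v$, the numbers $\beta^n\gamma^{-m(n)}\in F$ have bounded height. By Northcott's theorem two of them coincide, contradicting independence. Hence
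$$\theta:=\sum_{v\in S}\max(a_v,b_v)>1,\qquad \sum_{v\in S}\min(a_v,b_v)=2-\theta\ge0 .$$

Fix an integer $M\ge\beta$. For $n\ge1$ put
$$A_n=\Big\{\sum_{i<n}e_i\beta^{-i}:e_i\in\Sigma_M\Big\},\qquad B_n=\Big\{\sum_{i<m(n)}e_i\gamma^{-i}:e_i\in\Sigma_M\Big\}.$$
These sets are uniformly definable and uniformly bounded. Each comes within $O(\beta^{-n})$ of every point of $[0,1]$, so $|A_n|,|B_n|\gg\beta^n$. For $x\in A_n$, $y\in B_n$ and $v\in S$,
$$|x|_v\ll\beta^{a_vn},\qquad |y|_v\ll\beta^{b_vn}.$$
This follows from a geometric series at archimedean places and from the ultrametric inequality at the others. At finite places outside $S$, both absolute values are at most $1$.

Let $\delta_n$ be the least distance between distinct points of $A_n+B_n$. The product formula gives $\delta_n\gg\beta^{-\theta n}$. It also shows that distinct points of
$$Z_n=(A_n-A_n)\cap(B_n-B_n)$$
are $\gg\beta^{-(2-\theta)n}$ apart. Hence $|Z_n|\ll\beta^{(2-\theta)n}$.

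Each fibre of the addition map $A_n\times B_n\to A_n+B_n$ injects into $Z_n$, so $|A_n+B_n|\gg\beta^{\theta n}$. By the pigeonhole principle, $\delta_n\ll\beta^{-\theta n}$. Therefore the definable function
$$G(n)=\min\{j:\beta^{-j}\le\delta_n\}$$
satisfies $|G(n)-\theta n|\le C$ for some constant $C$.

**Step 3: wildness.** Choose an integer $k\ge1$ with $(\theta-1)k\ge2C$, and put $g(n)=\lfloor G(kn+k)/k\rfloor$. This function is definable on the sort $\mathbb N$ of $\mathcal M(\beta^k,1)$, which we identify with $k\mathbb N$. It is strictly increasing, $g(n)>n$, and $g(n)=\theta n+O(1)$.

Since $\theta>1$, runs of consecutive integers in the range of $g$ have bounded length. Also, $0$ is not in the range. So for some $\ell$, every $i\in\mathbb N$ can be written as $b+j$ with $b\in\mathbb N$ outside the range and $0\le j\le\ell$.

If $i\le n$, the orbit of $b$ meets $I_n=[n,g(n))$ in a point $p$. Since $g$ is injective, $b$ is the only point outside the range whose orbit contains $p$. Thus $i$ is definably recovered from the word on $I_n$ that has the letter $j$ at $p$ and a blank elsewhere. By Lemma 3.3, $\mathcal R$ is wild, a contradiction. ∎

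## 6. Recovering digits from a Cantor set

Fix a compact nowhere dense set $K\subseteq\mathbb R$. A nonconstant affine map $\phi$ is *exact* on an open set $U$ if
$$x\in K\iff\phi(x)\in K\qquad\text{for all }x\in U.$$
A **horseshoe** for $K$ is a triple $(U,f,g)$ such that:

- $U$ is a bounded open interval meeting $K$;
- $f$ and $g$ are affine maps exact on $U$;
- $f(\overline U)$ and $g(\overline U)$ are disjoint subsets of $U$.

All compositions of $f$ and $g$ are then exact on $U$.

**Proposition 6.1.** *Let $(U,f,g)$ be a horseshoe for $K$. Then $(\mathbb R,<,+,K)$ defines $\mathcal S(\beta,c)$, where $\beta$ is a positive integer power of $|f'g'|^{-1}$ and $c$ lies in the field generated by the coefficients of $f$ and $g$. Moreover, there are $p\in U$ and a closed nowhere dense set $X=\beta X$ that agrees with $K-p$ on $U-p$.*

*Proof.* **Normalization.** Replace $f,g$ by $fgfg$ and $gfgf$, which have the same slope $\lambda\in(0,1)$. Name them so that $f<g$. Translate the fixed point $p$ of $f$ to $0$. Then
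$$f(x)=\lambda x,\qquad g(x)=\lambda x+c,\qquad c>0,\qquad 0\in K\cap U.$$
The set $X=\bigcup_n\lambda^{-n}(K\cap U)$ agrees with $\lambda^{-n}K$ on $\lambda^{-n}U$. So it is closed, nowhere dense and invariant under multiplication by $\lambda^{\pm1}$.

Since $K$ is nowhere dense, there are $y_0\in K$ with $y_0\le0$ and $\varepsilon_0>0$ such that $(y_0-\varepsilon_0,y_0)\subseteq U\setminus K$. Replacing $f,g$ by $f^{k+1},f^kg$ for large $k$, we may assume $c/(1-\lambda)<\varepsilon_0$. The set
$$H=\Big\{c\sum_{i\ge0} e_i\lambda^i:e_i\in\{0,1\}\Big\}$$
is contained in $K\cap U$.

**Truncation.** For $x\in K$ and $\varepsilon>0$ define
$$\alpha(x,\varepsilon)=\max\{y\in K:y\le x,\ (y-\varepsilon,y)\cap K=\emptyset\},\qquad t(x,\varepsilon)=\alpha(x,\varepsilon)-\alpha(0,\varepsilon).$$
The maximum is over a nonempty finite set, and both functions are definable.

If $x\in H$ and $\varepsilon\le\varepsilon_0$, then $y_0$ is a candidate in this maximum. All relevant intervals $(y-\varepsilon,y]$ therefore lie in $U$. Hence every composition $\phi$ of $n$ maps from $\{f,g\}$ satisfies
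$$\alpha(\phi(x),\lambda^n\varepsilon)=\phi(\alpha(x,\varepsilon)).$$

For $x=c\sum e_i\lambda^i\in H$, put $x_n=c\sum_{i<n}e_i\lambda^i$. We claim that
$$t(x,\varepsilon)=x_n\qquad\text{whenever}\qquad x-x_n<\varepsilon\le\lambda^n\varepsilon_0. \tag{$*$}$$
Write $x=x_n+\lambda^ny$ and $\varepsilon=\lambda^n\eta$, so that $y\in H$ and $0\le y<\eta\le\varepsilon_0$. The preceding identity gives
$$t(x,\varepsilon)=x_n+\lambda^n\big(\alpha(y,\eta)-\alpha(0,\eta)\big).$$
No $y'\in(0,y]$ is a candidate for $\alpha(y,\eta)$, because $0\in K\cap(y'-\eta,y')$. So the bracket vanishes, proving $(*)$.

**Scales.** Choose an integer $Q\ge1/\lambda$, and then $N$ such that $\mu=\lambda^N$ satisfies $Q\mu<\lambda$. In particular $\mu<1/2$. Put $z=c/(1-\mu)\in H$, so that $z<\varepsilon_0$. Applying $(*)$ with $n=Nk+1$ gives
$$z-t(z,\varepsilon)=\mu^{k+1}z\qquad\text{for }\varepsilon\in E_k:=[\mu^{k+1}\varepsilon_0,\ \lambda\mu^k\varepsilon_0].$$

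Each $E_k$ contains an interval $[\varepsilon,Q\varepsilon]$, since $\lambda/\mu>Q$. Conversely, each interval $[\varepsilon,Q\varepsilon]\subseteq(0,\lambda\varepsilon_0]$ meets some $E_k$, since $Q\ge1/\lambda$. So $\{\mu^{k+1}z:k\ge0\}$ is exactly the set of values that $z-t(z,\cdot)$ takes constantly on some such interval.

It follows that $P=\{\mu^kz:k\ge0\}$ is definable. We use $P$ as a copy of $\mathbb N$. The map $k\mapsto c\mu^k=\mu^kz-\mu^{k+1}z$ is then definable.

**Digits.** Choose a rational $\rho$ with $1<\rho<\varepsilon_0/z$, and put $T_k(x)=t(x,\rho\mu^kz)$. This is definable in $x$ and $k$. If $x=c\sum_{i\in A}\mu^i$, then $(*)$ with $n=Nk$ gives
$$T_k(x)=c\sum_{i\in A,\ i<k}\mu^i .$$
Consequently, $x\in K$ has this form for some $A\subseteq\mathbb N$ if and only if
$$T_0(x)=0,\qquad T_{k+1}(x)-T_k(x)\in\{0,c\mu^k\}\ \text{ for all }k,\qquad T_k(x)\to x .$$
These conditions are first-order, and $k\in A$ holds exactly when $T_{k+1}(x)\ne T_k(x)$. Thus $\mathcal S(1/\mu,c)$ is definable. ∎

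**Proof of Theorem 2.** After a rational affine change of variable, assume $C\subseteq[0,1]$. The set $C$ is definable in $\mathcal S(r)$, because Büchi acceptance is MSO-definable. Regular sets are closed under first-order definitions [BRW], so $K=\partial C$ is regular. It is compact, nowhere dense and uncountable.

For $u\in\{0,\dots,r-1\}^*$ put
$$\phi_u(x)=0.u+r^{-|u|}x,\qquad K_u=\phi_u^{-1}(K)\cap(0,1).$$
Fix an automaton accepting exactly the expansions of points of $K$. The set $K_u$ depends only on the set of states reachable by reading $u$, so there are finitely many sets $K_u$. Also, $K_{uv}$ depends only on $K_u$ and $v$.

Call $u$ *large* if $K_u$ is uncountable. Choose a large $u$ for which $\{K_{uv}:uv\text{ large}\}$ is minimal under inclusion. Then every large extension of $u$ has a further extension $u'$ with $K_{u'}=K_u$.

The set $K_u$ has two distinct irrational condensation points in $(0,1)$. Long prefixes $v_1,v_2$ of their expansions make both $uv_i$ large and make the intervals $\phi_{v_i}([0,1])$ disjoint subsets of $(0,1)$. Extend $v_1,v_2$ so that $K_{uv_i}=K_u$.

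The interval $\phi_u((0,1))$ and the maps $\phi_{uv_i}\phi_u^{-1}$ now form a horseshoe. The coefficients are rational and the slopes are powers of $1/r$. Proposition 6.1 and Lemma 2.1 show that $C$ defines $\mathcal S_r$. The second assertion follows from Theorem 3. ∎

*Remark.* The hypothesis on the boundary is necessary. If $\partial C$ is countable, then $\partial C$ and the set of left endpoints of components of the interior of $C$ are sparse in the sense of [BB]. By [BB], $C$ is then definable in some $(\mathbb R,<,+,r^{-\ell\mathbb N})$, which defines no Cantor set.

## 7. Finding horseshoes in self-similar sets

In this section, the Cantor set $K$ is the attractor of an IFS $\Phi$. The first lemma is a known maximality argument (compare [Ze, FL]); we include the proof.

**Lemma 7.1.** *If $\Phi$ has the WSP, then $K$ has a horseshoe. It also has a gap whose image under every $f_w$ is a gap.*

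*Proof.* Let $\lambda_*=\min|\lambda_i|$. For an open interval $V$ with $|V|<1$, let $\mathcal F(V)$ be the set of maps $f_w$ with
$$\lambda_*|V|<|\lambda_w|\le|V|,\qquad f_w(K)\cap V\ne\emptyset .$$
The images of $K$ under these maps cover $K\cap V$.

For $h_0,h\in\mathcal F(V)$, the map $h_0^{-1}h$ has slope of modulus in $[\lambda_*,1/\lambda_*]$ and sends some point of $K$ to within $1/\lambda_*$ of $K$. So it lies in a compact subset of the affine group that does not depend on $V$.

By the WSP, there is an open neighbourhood $\mathcal N$ of the identity such that $\mathcal N^{-1}\mathcal N$ contains no non-identity map $f_v^{-1}f_w$. For fixed $h_0$, each left translate of $\mathcal N$ contains at most one map $h_0^{-1}h$. Hence $|\mathcal F(V)|$ is bounded independently of $V$.

Choose $V$ maximizing $|\mathcal F(V)|$; it meets $K$. For every $w$ we have $f_w\circ\mathcal F(V)\subseteq\mathcal F(f_w(V))$, and equality holds by maximality. Thus $K\cap f_w(V)=f_w(K\cap V)$, so every $f_w$ is exact on $V$.

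Any gap with closure in $V$ has the required property. Long prefixes $v,w$ of codings of two distinct points of $K\cap V$ give a horseshoe $(V,f_v,f_w)$. ∎

An *endpoint* of $K$ is an endpoint of a gap, or $\min K$, or $\max K$. For an endpoint $p$, let $\Gamma_p$ be the germ at $0$ of the set $\{|x-p|:x\in K\}$. If $\phi$ is exact near $p$, then $\phi(p)$ is an endpoint and $\Gamma_{\phi(p)}=|\phi'|\,\Gamma_p$.

**Lemma 7.2.** *If there are only finitely many germs $\Gamma_p$, then $K$ has a horseshoe.*

*Proof.* Let $O$ be an open interval meeting $K$. For any $\varepsilon>0$, the set $K$ is a finite union of closed sets $f_w(K)$ with $|\lambda_w|<\varepsilon$. One of them has interior relative to $K\cap O$. So there is an open interval $O'\subseteq O$ with $\emptyset\ne K\cap O'\subseteq f_w(K)$. Then $f_w^{-1}$ is exact on $O'$.

Repeat this with nested intervals and decreasing $\varepsilon$. For any $N$, we obtain an endpoint $p\in O$ and words $w_1,\dots,w_N$ with distinct $|\lambda_{w_i}|$, such that every $f_{w_i}^{-1}$ is exact near $p$. Each $|\lambda_{w_i}|^{-1}\Gamma_p$ is the germ at an endpoint. If $N$ exceeds the number of germs, two of them coincide. Then $\lambda\Gamma_p=\Gamma_p$ for some $\lambda\in(0,1)$.

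So endpoints with such a periodic germ are dense in $K$. Partition them into finitely many classes, according to the germ and the side from which the point is isolated. One class is dense in a nonempty relatively open subset of $K$. It therefore contains a point $p$ that is a limit of other points of the class.

The map $h(x)=p+\lambda(x-p)$, with $\lambda$ a period of $\Gamma_p$, is exact on a small interval $U$ centred at $p$. Choose $q\in U\setminus\{p\}$ in the same class. The translation $\tau(x)=x+q-p$ is exact near $p$. For large $n$, the triple $(U,h^n,\tau h^n)$ is a horseshoe. ∎

**Lemma 7.3.** *If $\Phi$ is commensurable, there are only finitely many germs $\Gamma_p$.*

*Proof.* Write $|\lambda_i|=\lambda^{k_i}$ with $1\le k_i\le L$. Let $\mathcal G$ be the finite set of unions of germs $\lambda^j\Gamma_e$, where $0\le j<L$ and $e\in\{\min K,\max K\}$.

For each $n$, the set $K$ is a finite union of sets $f_w(K)$ with $|\lambda_w|\in\{\lambda^n,\dots,\lambda^{n+L-1}\}$. Fix an endpoint $p$. For large $n$, each of these sets that contains $p$ has $p$ as its minimum or maximum. Hence $\lambda^{-n}\Gamma_p\in\mathcal G$ for all large $n$.

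Two of these germs coincide, so $\lambda^k\Gamma_p=\Gamma_p$ for some $k\ge1$. Taking $n$ to be a large multiple of $k$ gives $\Gamma_p\in\mathcal G$. ∎

The remaining case uses best approximations from a dense set, in the spirit of [HT, HW].

**Lemma 7.4.** *If there are infinitely many germs $\Gamma_p$, then $(\mathbb R,<,+,K)$ interprets $(\mathbb N,+,\cdot)$.*

*Proof.* For $0<\varepsilon\le1$ let $G_\varepsilon=\{y\in K:(y-\varepsilon,y)\cap K=\emptyset\}$, and put $G=\bigcup_\varepsilon G_\varepsilon$. Reflecting $K$ if necessary, assume that infinitely many germs occur on $G$.

The sets $G_\varepsilon$ are finite and grow as $\varepsilon$ decreases. Order $G$ by decreasing value of $\sup\{\varepsilon:y\in G_\varepsilon\}$, breaking ties by $<$. This is a definable order of type $\omega$. Equality of germs is definable, so the set $B$ of first representatives of the germs is definable and has order type $\omega$. By Lemma 3.1, it suffices to code finite relations on $B$.

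**A dense set of order type $\omega$.** Choose words $v,w$ with $f_v(K)\cap f_w(K)=\emptyset$. The maps $f_{vwvw}$ and $f_{wvwv}$ are distinct and have the same slope $\mu>0$. So $K$ contains an affine copy of $\{\sum e_i\mu^i:e_i\in\{0,1\}\}$. For an integer $M\ge1/\mu$, the $M$-fold sumset of $K$ therefore contains an interval.

Since $G$ is dense in $K$, the $M$-fold sumset of $G$ is dense in that interval. It has a definable order of type $\omega$, obtained as above from the sumsets of the $G_\varepsilon$. After translating, dilating and restricting, we get a definable dense set $D\subseteq[0,1)$ with a definable order $\prec$ of type $\omega$. We may take $0$ as its first element.

For $x\in[0,1)$ and $d\in D$, put
$$x_d=\max\{e\in D:e\preceq d,\ e\le x\}.$$
For tuples $x$, apply this coordinatewise.

**Markers.** For $y\in D$, the set $R(y)=\{d:y_d=d\}$ is finite, with $\prec$-last element $y$. Let $d_0\succeq y$, and let $y'\in D$ be slightly larger than $y$. Then $y'\succ d_0$, and $y'_d=y_d$ for all $d\preceq d_0$. So $R(y')$ is obtained from $R(y)$ by adding a nonempty set of elements later than $d_0$.

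Let $\operatorname{Mk}(y,z)$ be the set of $d\in R(y)\setminus\{0\}$ whose $\prec$-successor in $R(y)\cup R(z)$ exists and belongs to $R(z)$. Start from $y=z=0$. In each round, increase first $y$ and then $z$ as above, making the new elements later than all previous ones. Each round adds exactly one element to $\operatorname{Mk}(y,z)$, namely the new $y$. This element can be made arbitrarily late.

**Lists.** Let $O_1,\dots,O_N\subseteq(0,\infty)^3$ be open sets, each having $0$ in its closure. We claim that there are $x\in(0,1)^3$ and $y,z\in D$ with
$$\operatorname{Mk}(y,z)=\{d_1\prec\dots\prec d_N\},\qquad x-x_{d_j}\in O_j\quad(1\le j\le N).$$
Suppose $d_1,\dots,d_{j-1}$ have been chosen, together with a nonempty open set $V$ of tuples $x$ meeting the first $j-1$ requirements. Pick $e\in V\cap D^3$, and add a marker $d_j$ later than all coordinates of $e$. For all sufficiently small $s\in O_j$, we have $e+s\in V$ and $(e+s)_{d_j}=e$. These points $e+s$ form a nonempty open set, which continues the induction.

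**Tests.** Regard $(s_1,s_2)\in(0,\infty)^2$ as a test, which $p\in B$ passes if $K$ meets $(p+s_1,\ p+s_1+s_2)$.

Let $p\ne q$ in $B$. After possibly exchanging them, there are arbitrarily small $t>0$ with $p+t\in K$ and $q+t\notin K$. Since $K$ is closed, every test with $s_1<t<s_1+s_2$ and $s_2$ sufficiently small is passed by $p$ and failed by $q$. So there is an open set of tests, with $0$ in its closure, on which $p$ has a constant outcome and $q$ has the opposite outcome.

Give $s\in(0,\infty)^3$ the label $\ell\in\{0,\dots,6\}$ if $\ell s_1<s_3<(\ell+1)s_1$. Use one label as a separator, and the other six for the pairs $(i,o)\in\{1,2,3\}\times\{\text{pass},\text{fail}\}$. The list $(x-x_d)_{d\in\operatorname{Mk}(y,z)}$ then describes blocks of labelled tests, lying between consecutive separators.

Let $B_0$ be a finite initial segment of $B$. Consider the set of triples $(p_1,p_2,p_3)\in B_0^3$ such that, in some block, every test labelled $(i,o)$ has outcome $o$ on $p_i$. This set is definable uniformly from $x,y,z$ and the last element of $B_0$.

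To make a block select exactly one given triple, include, for each $i$ and each $q\in B_0\setminus\{p_i\}$, a test separating $p_i$ from $q$, labelled with $i$ and the outcome on $p_i$. Each entry need only lie in a prescribed open set with $0$ in its closure. By the claim on lists, every subset of $B_0^3$ is obtained. ∎

## 8. Proof of Theorem 1

**(1) implies (3).** The points of the attractor of $\{\lambda_ix+b_i\}$ are the sums
$$\sum_{t\ge0}\lambda_{i_0}\cdots\lambda_{i_{t-1}}\,b_{i_t}.$$
Write $\lambda_{i_0}\cdots\lambda_{i_{t-1}}=\sigma_t\beta^{-n_t}$ with $\sigma_t=\pm1$. Form the word that has the letter $(i_t,\sigma_t)$ in position $n_t$ and blanks elsewhere. These words form an $\omega$-regular language, since each letter determines the next sign and the distance to the next letter.

If $A_{i,\sigma}$ is the set of positions carrying $(i,\sigma)$, the sum equals
$$\sum_{i,\sigma}\sigma\,(b_i/c)\operatorname{ev}(A_{i,\sigma}).$$
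By Lemma 2.1(a), each $K_j$ is therefore definable without parameters in $\mathcal M(\beta,c)$. Apply Lemma 2.1(c).

**Reduction to a claim.** By Fact C and Lemma 2.1(c), each of (2) and (3) implies (4). Also, (4) implies (5).

Under (4), each $K_j$ has a horseshoe, by Lemmas 7.4 and 7.2. If $\Phi_j$ has the WSP or is commensurable, then $K_j$ has a horseshoe by Lemmas 7.1–7.3. Both sets of equivalences thus follow from the next claim.

**Claim.** *If $\mathcal R$ is not wild and each $K_j$ has a horseshoe, then (1) and (2) hold.*

Apply Proposition 6.1 to each $K_j$, obtaining $\beta_j,c_j,U_j,p_j,X_j$. Rescale so that $c_1=1$. By Theorem 3 and Lemma 2.1, the $\beta_j$ are multiplicatively dependent Pisot numbers generating a common field $F$, and $\mathcal R$ defines each $\mathcal S(\beta_j)$.

Fix $j$ and drop the index. Corollary 4.3 applies to $X$. Choose a word $u$ with $f_u(K)\subseteq U$, and put $\chi(x)=f_u(x)-p$. Then $\chi(K)\subseteq X$, so $K$ is porous. By Fact B, $\Phi$ has the WSP.

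Lemma 7.1 now gives a gap $(a,b)$ of $K$ whose image under every $f_w$ is a gap of $K$. Since $X$ agrees with $K-p$ on $U-p$, each $\chi f_w((a,b))$ is a gap of $X$. We draw two conclusions from Corollary 4.3.

*The slopes.* All lengths $|\lambda_u\lambda_w|(b-a)$ lie in $F$. Taking quotients gives $\lambda_i\in F$ for every $i$. The lengths $|\lambda_u||\lambda_i|^n(b-a)$, $n\ge0$, lie in finitely many cosets of $\beta_j^{\mathbb Z}$. So $|\lambda_i|$ is a rational power of $\beta_j$, and hence of $\beta_1$.

*The translations.* We have
$$f_i(a)-a=\lambda_u^{-1}\big(\chi f_i(a)-\chi(a)\big)\in F .$$
Hence every $f_i$ preserves the coset $a+F$. The fixed point of every nonempty composition $f_w$ therefore lies in $a+F$.

Each of the two extreme points of $K$ is the image of an extreme point under some $f_i$. Iterating gives $0=\min K=f_v(e)$, where $e$ is fixed by some nonempty composition. So $0\in a+F$, and therefore $b_i=f_i(0)\in F$.

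Now let $j$ vary again. The multiplicative group generated by $\beta_1$ and the moduli of all slopes is a finitely generated subgroup of $\beta_1^{\mathbb Q}$, so it is cyclic. Let $\beta>1$ generate it. Then $\beta\in F$ and $\beta_1=\beta^n$ for some $n\ge1$.

It follows that $\beta$ is an algebraic integer and $\mathbb Q(\beta)=F$. Every non-identity embedding $\sigma$ of $F$ satisfies $|\sigma(\beta)|^n=|\sigma(\beta_1)|<1$. So $\beta$ is Pisot, and (1) holds.

Finally, $\mathcal R$ defines $\mathcal S(\beta_1)=\mathcal S(\beta)$, and $\mathcal S(\beta)$ defines every $K_j$ by the first part of the proof. This gives (2) and proves the claim.

**The choice of $(\beta,c)$.** Let $(\beta,c)$ be any pair as in (1). The non-wild structure $\mathcal S(\beta,c)$ defines $\mathcal R$, which equals some $\mathcal S(\beta',c')$ by (2). Theorem 3 gives $\mathcal R=\mathcal S(\beta,c)$. ∎
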